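# Uniqueness and global stability of the free and forced glacial cycles of the PP04 climate model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The PP04 model describes the ice ages as a three-dimensional Filippov system. Morupisi and Budd proved that the unforced model has a periodic orbit when both of its equilibria are virtual. We prove that, throughout this range of parameters, the orbit is unique and hyperbolic, and attracts every solution that does not come to rest at a single pseudo-equilibrium. For weak periodic forcing we obtain an attracting torus and the width of every $(1,n)$ Arnold tongue, and we decide exactly which of these tongues open linearly. At the realistic amplitude and frequency of the obliquity forcing, we prove that one periodic orbit, of period 123 kyr, attracts every non-sliding solution.

## 1. Introduction

### 1.1 Overview

In the model of Paillard and Parrenin [PP04], a glacial period ends when the stratification of the Southern Ocean falls below a threshold and carbon dioxide is released. Morupisi and Budd [MB21] studied this model as a non-smooth dynamical system. We use the numbering of the arXiv version of their paper.

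Their Theorem 5.1 gives a periodic orbit of the unforced model by Brouwer's theorem. Their Lemma 6.1 constructs mode-locked orbits for small forcing, assuming that a certain matrix is invertible. Three central claims are supported there only by computation:

- the free cycle is unique and attracting;
- the $(1,n)$ tongues are non-degenerate;
- for realistic forcing there is a unique, globally stable $(1,3)$ orbit.

Here a $(1,n)$ orbit is a periodic solution with one glacial cycle in $n$ forcing periods. In this paper we prove precise forms of all three claims.

### 1.2 Results

Without forcing, there is *exactly one* non-constant periodic orbit whenever both equilibria are virtual (Theorem 4.1). It is hyperbolic, and it attracts every solution that is not eventually constant. No symmetry or separation of time-scales is required.

With small periodic forcing, the long-term dynamics reduce to a circle diffeomorphism (Theorem 5.1). The $(1,n)$ tongue opens linearly, with an explicit slope, and contains exactly two $(1,n)$ orbits. The only exception is that the slope vanishes for even $n$ when the threshold is at the centre of its range.

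For the parameters of [MB21], with amplitude $\mu=0.467$ and frequency $\omega=0.1532$, every non-sliding solution converges exponentially to a single $(1,3)$ orbit, up to a shift by whole forcing periods (Theorem 6.1). The proof is not perturbative. The decimal numbers in it are values of elementary functions, and no simulation is used.

Section 2 recalls the model and earlier work, and Section 3 reduces the model to a scalar equation. Sections 4, 5 and 6 treat zero, small and realistic forcing. Section 7 interprets the results, and Section 8 lists what remains open.

## 2. The PP04 model and earlier work

### 2.1 The model

The global ice volume $V$, the Antarctic ice $A$ and the carbon dioxide $C$ satisfy
$$
\begin{aligned}
\tau_V\dot V&=-xC-yI+z-V,\\
\tau_A\dot A&=V-A,\\
\tau_C\dot C&=\alpha I-\beta V+\gamma u+\delta-C,
\end{aligned}\tag{1}
$$
where $I=\mu\sin\omega t$. The switching function is $F=aV-bA+d$. Solutions are meant in Filippov's sense: $u(t)\in[0,1]$ is measurable, with $u=0$ where $F>0$ (glacial) and $u=1$ where $F<0$ (inter-glacial).

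### 2.2 Model parameters

We assume throughout that
$$\tau_V,\tau_A,\tau_C,x,y,\beta,\gamma>0,\qquad \alpha\ge0,\qquad x\beta<1,\qquad 0<a<b.$$
This covers all the ranges tabulated in [MB21]. Only Section 6 uses their standard values
$$(\tau_V,\tau_A,\tau_C)=(15,12,5)\text{ kyr},\qquad (a,b,d)=(0.3,0.7,0.27),$$
$$(x,y,z)=(1.3,0.5,0.8),\qquad(\alpha,\beta,\gamma,\delta)=(0.15,0.5,0.7,0.4).$$

### 2.3 Earlier work

*Climate models.* The sequel [BM22] analyses grazing in (1) and explores the attractors numerically. For other discontinuous glacial models, attracting cycles have been obtained under a separation of time-scales [WWHM16, NWW21]. Simpson [Sim26] develops the local theory of systems, such as (1), in which $\dot F$ is continuous. Their solutions may slide along the set $F=\dot F=0$, and we allow for this.

*Relay systems.* We shall see that (1) is a third-order relay loop with a right half-plane zero and an asymmetric relay. Rabi [Rab18] proved global convergence for second-order loops with such a zero and a symmetric relay. Global results for third-order loops without zeros are due to Hastings [Has77] and to Johansson and Rantzer [JR96]. Sufficient conditions in any order, to be checked for each system, are given in [Meg96, GMD01].

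*Methods.* The planar projection in Section 4.2 follows the theory of monotone cyclic feedback systems [MS90], and the comparison of nested orbits goes back to Kaplan and Yorke [KY75]. The use of second compounds follows Muldowney [Mul90], and the switching conditions (4) are classical [Tsy84]. The main new ingredients are the convexity inequality of Lemma 4.3 and the global estimates of Section 6.

## 3. The PP04 model as a relay system

### 3.1 A scalar equation

Write $D=d/dt$ and $A_0=d/(b-a)$, and put $w=a\tau_A(A_0-A)$. Eliminating $V$ and $C$ gives
$$P(D)w=\eta(u-\theta+j),\qquad F=\kappa w-\dot w,\tag{2}$$
where
$$P(s)=\frac{(1+\tau_As)[(1+\tau_Vs)(1+\tau_Cs)-x\beta]}{\tau_A\tau_V\tau_C}=\prod_{i=1}^3(s+\lambda_i),$$
$$\kappa=\frac{b-a}{a\tau_A},\qquad \eta=\frac{ax\gamma}{\tau_V\tau_C},\qquad \theta=\frac{z-x\delta-(1-x\beta)A_0}{x\gamma},$$
$$j=J(D)I,\qquad J(s)=\frac{x\alpha+y+y\tau_Cs}{x\gamma}.$$
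The rates $\lambda_1\ge\lambda_2\ge\lambda_3$ are real and positive.

Let $G(s)=\eta(\kappa-s)/P(s)$. At the two unforced equilibria, $F$ takes the values $K^+=-\theta G(0)$ and $K^-=(1-\theta)G(0)$. Hence both are virtual exactly when $0<\theta<1$. For the standard values of the other parameters this is the range $-0.72<d<0.32$.

We use the coordinates $w_1=w$, $w_2=(D+\lambda_1)w_1$ and $w_3=(D+\lambda_2)w_2$, in which
$$\dot w_3=-\lambda_3w_3+\eta(u-\theta+j),\qquad F=(\kappa+\lambda_1)w_1-w_2.\tag{3}$$
The linear part is stable and the input is bounded. Therefore every solution enters a large forward invariant ellipsoid $\mathcal B$.

Let $g$ be the impulse response of $G$, and put $S(t)=\int_0^tg$. Then $g(0)=0$ and $\dot g(0)=-\eta$. Since $P(D)g=0$, the function $g$ has at most two zeros, counted with multiplicity. As $G(0)>0$, it changes sign exactly once on $(0,\infty)$. Thus $S$ first decreases and then increases.

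### 3.2 The switching conditions

For a smooth function $f(\lambda)$ on $\lambda>0$, define the second divided difference
$$\mathcal Lf=\eta\,\big[(\kappa+\lambda)f(\lambda)\big][\lambda_1,\lambda_2,\lambda_3],$$
with repeated nodes allowed. Then
$$\mathcal L1=0,\qquad \mathcal L\frac1{s+\lambda}=G(s),\qquad \mathcal Le^{-\lambda t}=g(t).$$

Suppose that $u$ has period $T=p+q$, and equals $0$ for a time $q$ and $1$ for a time $p$. If $j=0$, the periodic response is $F=K^++\mathcal L(Y_\lambda/\lambda)$, where $Y_\lambda$ is the periodic solution of $\dot Y=\lambda(u-Y)$. Evaluating it at the switches gives
$$F_{\text{end of glacial}}=K^++E(p,T),\qquad F_{\text{start of glacial}}=K^--E(q,T),\tag{4}$$
where
$$E(p,T)=\mathcal L\frac{e^{\lambda p}-1}{\lambda(e^{\lambda T}-1)}.$$
On a periodic orbit both values vanish. Subtracting them gives a condition that does not involve $d$:
$$\Phi(p,q):=\mathcal L(1/M)=0,\qquad M=\lambda\coth\frac{\lambda p}2+\lambda\coth\frac{\lambda q}2.\tag{5}$$

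### 3.3 The return map

An *arc* is a maximal time interval on which $F\neq0$. It is *complete* if it begins at a zero of $F$. Its *continuation* is obtained by keeping $u$ fixed after the arc ends.

**Lemma 3.1.** *Let $P(D)\varphi<0$ on $[t_0,\infty)$. Suppose that $\varphi(t_0)=\varphi(t_1)=0$ and that $\varphi>0$ on $(t_0,t_1)$. Then $\dot\varphi(t_1)<0$, and $\varphi<0$ on $(t_1,\infty)$.*

**Proof.** Put $\varphi_1=(D+\lambda_1)\varphi$ and $\varphi_2=(D+\lambda_2)\varphi_1$. Rolle's theorem, applied to each factor in turn, shows that $\varphi$ has at most three zeros with multiplicity.

Suppose that it has three, the last being $t_*$. Then $\varphi_2$ and $\varphi_1$ have respective zeros $s_2\le s_1\le t_*$. Since $(D+\lambda_3)\varphi_2<0$, we get successively $\varphi_2<0$ after $s_2$, $\varphi_1<0$ after $s_1$, and $\varphi<0$ after $t_*$.

A double zero at $t_1$, or a further zero after $t_1$, would instead make $\varphi$ positive after its third zero. ∎

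Define the closed quadrants $Q^\pm=\{F=0,\ \pm w\ge0,\ \pm\dot F\ge0\}$.

**Lemma 3.2.** *Suppose that $\sup|j|$ and $\sup|j-\kappa^{-1}Dj|$ are less than $\min(\theta,1-\theta)$.*

*(i) Every complete arc of sign $\pm$ ends in the interior of $Q^\mp$.*

*(ii) An arc of sign $\pm$ starts from each point of $Q^\pm$. Its length and end point depend analytically on the initial data and the parameters.*

*(iii) Every solution eventually either satisfies $w\equiv0$ or is an alternating sequence of such arcs.*

**Proof.** On an arc of sign $\pm$, put $W=\pm w$ and $\varphi=\pm F$. By hypothesis, $P(D)W$ and $P(D)\varphi$ are bounded above by negative constants. In particular the arc has finite length.

(i) By Lemma 3.1 the arc ends transversally at some time $t_1$, and the continuation of $\varphi$ is negative afterwards. The continuation of $W$ is bounded and satisfies $\kappa W-\dot W=\varphi$. Hence
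$$W(t_1)=\int_{t_1}^\infty e^{-\kappa(t-t_1)}\varphi(t)\,dt<0.$$

(ii) If $\varphi=\dot\varphi=0$ and $W\ge0$, then $\ddot\varphi=P(\kappa)W-P(D)W>0$. So an arc starts even from the edge of the quadrant. Its end is the only later zero of $\varphi$, and this zero is simple. The implicit function theorem now applies.

(iii) If $F\equiv0$ eventually, then $\dot w=\kappa w$, and boundedness forces $w\equiv0$. Otherwise there is a complete arc, and (i) applies repeatedly. ∎

## 4. The dynamics of the unforced model

In this section $\mu=0$. The point $w\equiv0$, with $u=\theta$, is a pseudo-equilibrium at $V=A=A_0$.

**Theorem 4.1.** *Let $0<\theta<1$. Then (1) has exactly one non-constant periodic orbit $\Gamma$. It crosses $F=0$ twice per period, transversally, and its non-trivial multipliers satisfy $0<\rho_2<\rho_1<1$. Every solution either equals the pseudo-equilibrium from some time onwards or converges exponentially to $\Gamma$.*

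We first show that (5) cannot hold at two pairs $(p,q)$, one larger than the other in both entries. We then show that any failure of uniqueness would produce two such pairs.

### 4.1 A convexity property of the switching condition

The function $M$ has positive derivative in $\lambda$, so it can be used as the independent variable.

**Lemma 4.2.** *If $\Phi(p,q)=0$ and $d^2(Mf)/dM^2>0$, then $\mathcal Lf>0$.*

**Proof.** Write $f=\Psi(\chi)$ with $\chi=1/M$. Then $\Psi''=M^3\,d^2(Mf)/dM^2>0$.

The functional $\mathcal L$ annihilates $1$ and $\chi$. We may therefore subtract from $\Psi$ its linear interpolant at $\chi(\lambda_1)$ and $\chi(\lambda_2)$. What remains of $f$ is $(\lambda-\lambda_1)(\lambda-\lambda_2)r(\lambda)$, where
$$r=\chi[\lambda_1,\lambda]\;\chi[\lambda_2,\lambda]\;\Psi[\chi(\lambda_1),\chi(\lambda_2),\chi(\lambda)]>0.$$
Hence $\mathcal Lf=\eta(\kappa+\lambda_3)r(\lambda_3)>0$. ∎

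For $\xi>0$ put $\sigma(\xi)=\xi\coth\xi-1$ and $\psi(\xi)=\xi^2/\sinh^2\xi$. Differentiation gives
$$\xi\sigma'=1+\sigma-\psi,\qquad \xi^2\sigma''=2\sigma\psi.\tag{6}$$
The function $\sigma/\xi^2=\sum_{k\ge1}2/(\xi^2+k^2\pi^2)$ is decreasing, so $\xi\sigma'\le2\sigma$. Together with (6) and $\xi\ge\tanh\xi$, this gives
$$\xi\sigma''\ge\psi\sigma',\qquad 1-\psi\le\sigma,\qquad 1-\psi\le\tanh^2\xi.\tag{7}$$
Substituting $\xi=t+t^3/3+t^5/5+\cdots$, where $t=\tanh\xi$, we also find
$$\sigma'=\sum_{k\ge1}\frac{2t^{2k-1}}{4k^2-1}\ge\frac23t,\qquad \sigma\le\frac{t^2}{3(1-t^2)}.\tag{8}$$

**Lemma 4.3.** *For all $p,q>0$, the function $R=\lambda^2/\big(M\sinh^2(\lambda p/2)\big)$ satisfies $d^2R/dM^2>0$. Consequently $\Phi_p>0$ and $\Phi_q>0$ at every zero of $\Phi$.*

**Proof.** Let $\xi=\lambda p/2$, $\zeta=\lambda q/2$ and $\sigma=\sigma(\xi)$. With $\Lambda=\lambda\,d/d\lambda$, put
$$m=\frac{\Lambda M}{M}=\frac{\sigma'(\xi)+\sigma'(\zeta)}{\coth\xi+\coth\zeta},\qquad
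\nu=\frac{\Lambda^2M}{\Lambda M}=1+\frac{\xi\sigma''(\xi)+\zeta\sigma''(\zeta)}{\sigma'(\xi)+\sigma'(\zeta)}.$$
Then $\Lambda R=-(2\sigma+m)R$ and $\Lambda m=m(\nu-m)$. It follows that
$$-\frac{dR}{dM}=\frac RM\Big(1+\frac{2\sigma}m\Big)>0,$$
and that
$$\Lambda\log\Big(-\frac{dR}{dM}\Big)=\frac{2\,[\Lambda\sigma-\sigma\nu-m^2-2\sigma m-2\sigma^2]}{m+2\sigma}.$$
We must show that this is negative. Since $\Lambda\sigma\le2\sigma$, it is enough to prove
$$\sigma(2-\nu)\le m^2+2\sigma^2.\tag{9}$$

By (7),
$$2-\nu\le\max\{1-\psi(\xi),\,1-\psi(\zeta)\}\le\max\{\sigma,\,\tanh^2\zeta\}.$$
If the last maximum is $\sigma$, then (9) is immediate. For the other case, (8) gives $m\ge\frac23\tanh\xi\tanh\zeta$ and $\tanh^2\xi\ge3\sigma/(1+3\sigma)$. Therefore
$$m^2+2\sigma^2\ge\sigma\tanh^2\zeta\,\Big[\frac4{3(1+3\sigma)}+2\sigma\Big]\ge\sigma\tanh^2\zeta,$$
because $1-3\sigma+18\sigma^2>0$. This proves (9).

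Finally $M\,\partial_p(1/M)=R/2$, so Lemma 4.2 gives $\Phi_p>0$ at a zero of $\Phi$. The result for $\Phi_q$ follows by symmetry. ∎

### 4.2 Uniqueness and global attraction

**Lemma 4.4.** *Let $(e_1,e_2,e_3)$ be the difference, in the coordinates (3), of two solutions that are bounded on $\mathbb R$. If $e_1\ge0$, $e_2\le0$ and $e_3\ge0$ at some time, then the difference vanishes at that time.*

**Proof.** Take the time to be $0$, and put $v(t)=(e_1,-e_2,e_3)(-t)$. Then
$$\dot v_1=\lambda_1v_1+v_2,\qquad \dot v_2=\lambda_2v_2+v_3,\qquad \dot v_3=\lambda_3v_3-\eta(u-\tilde u).$$
Moreover $u-\tilde u\le0$ whenever $F-\tilde F=(\kappa+\lambda_1)v_1+v_2$ is positive.

If $v(0)\ge0$ is non-zero, then $F-\tilde F>0$ for small $t>0$. While this holds, all the $v_i$ are non-negative and non-decreasing, so it holds for ever. A positive component then grows exponentially, which contradicts boundedness. ∎

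In particular, a point on such a solution is determined by its projection to the $(w_1,w_2)$ plane.

**Proof of Theorem 4.1, first part.** Let $\Pi:Q^+\to\operatorname{int}Q^+$ be the return map given by Lemma 3.2. Put
$$\mathcal K=Q^+\cap\mathcal B,\qquad \mathcal A=\bigcap_{k\ge0}\Pi^k(\mathcal K).$$
The set $\mathcal A$ is compact and non-empty, and $\Pi(\mathcal A)=\mathcal A$. Return times are bounded below on $\mathcal K$, so every point of $\mathcal A$ lies on a solution bounded on $\mathbb R$. By Lemma 4.4, the coordinate $w$ orders $\mathcal A$ totally.

Take the glacial arcs that start from two different points of $\mathcal A$. Their projections are simple and disjoint. Indeed, a common projected point is a common state, and following the linear flow backwards would give a common starting point.

Both projections lie in the half-plane $F\ge0$. Both join the part $w>0$ of its boundary to the part $w<0$. By the Jordan curve theorem, the arc that starts farther from the origin also ends farther from it. The same is true of inter-glacial arcs. Hence $\Pi$ preserves the order of $\mathcal A$, and it fixes the least and greatest points.

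Suppose that these two points differ. They give periodic orbits $\Gamma$ and $\tilde\Gamma$, with the projection of $\Gamma$ strictly inside that of $\tilde\Gamma$.

From any projected point of $\Gamma$, move in the direction $(1,0)$ until the projection of $\tilde\Gamma$ is reached. By Lemma 4.4, the point reached has a smaller value of $w_3$. Moving in the direction $(-1,0)$ similarly gives a point of $\tilde\Gamma$ with a larger value. So the range of $w_3$ on $\Gamma$ lies strictly inside its range on $\tilde\Gamma$.

The variable $Y=\theta+\lambda_3w_3/\eta$ satisfies $\dot Y=\lambda_3(u-Y)$. On either orbit we have $0<Y<1$ and
$$e^{\lambda_3q}=\frac{Y_{\max}}{Y_{\min}},\qquad e^{\lambda_3p}=\frac{1-Y_{\min}}{1-Y_{\max}}.\tag{10}$$
Thus $p<\tilde p$ and $q<\tilde q$.

Along the segment from $(p,q)$ to $(\tilde p,\tilde q)$, Lemma 4.3 shows that $\Phi$ has positive derivative at each of its zeros. It therefore has at most one zero on the segment. This contradicts (5).

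So $\mathcal A$ is one point, and the nested sets $\Pi^k(\mathcal K)$ shrink to it. By Lemma 3.2(iii), the corresponding orbit $\Gamma$ is unique, is asymptotically stable, and attracts all the solutions claimed. ∎

### 4.3 Hyperbolicity

**Proof of Theorem 4.1, second part.** Let $(\Delta_1,\Delta_2,\Delta_3)$ solve the variational equation along $\Gamma$. At each crossing, $\Delta_3$ jumps by $k(\Delta_2-(\kappa+\lambda_1)\Delta_1)$, where $k=\eta/|\dot F|$. These jumps have determinant one, so
$$\rho_1\rho_2=e^{-(\lambda_1+\lambda_2+\lambda_3)T}>0.$$
By stability we may label the multipliers so that $|\rho_2|\le|\rho_1|\le1$.

Between crossings, the $2\times2$ minors of two variational solutions satisfy
$$
\begin{aligned}
\dot\Omega_{12}&=-(\lambda_1+\lambda_2)\Omega_{12}+\Omega_{13},\\
\dot\Omega_{13}&=-(\lambda_1+\lambda_3)\Omega_{13}+\Omega_{23},\\
\dot\Omega_{23}&=-(\lambda_2+\lambda_3)\Omega_{23}.
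\end{aligned}
$$
At a crossing, $\Omega_{13}$ gains $k\Omega_{12}$ and $\Omega_{23}$ gains $k(\kappa+\lambda_1)\Omega_{12}$. The monodromy matrix of the minors therefore has strictly positive entries. Its eigenvalues are $\rho_1$, $\rho_2$ and $\rho_1\rho_2$, so Perron's theorem gives $0<\rho_2<\rho_1\le1$.

Suppose that $\rho_1=1$, and let $\Delta$ start from the corresponding eigenvector of the derivative of $\Pi$. The minors $\Omega_{ij}=\dot w_i\Delta_j-\dot w_j\Delta_i$ form the Perron vector, so we may take them to be positive at all times.

At a crossing, add a multiple of the velocity to $\Delta$ to obtain the variation of the crossing point. This leaves the minors unchanged. Taking limits from the left, we have
$$\dot F\,\Delta_1=\Omega_{12},\qquad \dot w_1\Delta_3=\Omega_{13}+\dot w_3\Delta_1.$$
At the start of the glacial arc, $\dot F$, $\dot w_1=\kappa w$ and $\dot w_3$ are all positive, so $\Delta_3>0$. At its end they are all negative, so $\Delta_3<0$. By (10), the variations $\Delta p$ and $\Delta q$ are both positive.

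The perturbed solution closes up to first order, so (5) holds to first order. Thus $\Phi_p\Delta p+\Phi_q\Delta q=0$, contrary to Lemma 4.3. Hence $\rho_1<1$, and the convergence is exponential. ∎

## 5. The dynamics under small periodic forcing

Now let $p$, $q$ and $T$ refer to $\Gamma$, and put $\omega^*=2\pi/T$. Define
$$g_p=\sum_{k\ge0}g(p+kT),\qquad g_q=\sum_{k\ge0}g(q+kT),$$
$$\mathcal D=g_pg_q+g_p\,\partial_TE(p,T)+g_q\,\partial_TE(q,T).$$
We identify solutions that differ by a shift of whole forcing periods.

**Theorem 5.1.** *Let $0<\theta<1$. Let $\omega$ range over a compact interval in $(0,\infty)$, and let $\mu>0$ be sufficiently small.*

*(i) Every solution that does not eventually satisfy $w\equiv0$ converges to a solution on one invariant torus. The return map on this torus is an orientation preserving circle diffeomorphism. In particular, all these solutions have the same mean cycle length.*

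*(ii) We have $\mathcal D\ne0$. The number*
$$W_n=\frac{n\omega^*}{T|\mathcal D|}\,\big|G(in\omega^*)J(in\omega^*)\big|\,\big|g_q-g_pe^{in\omega^*q}\big|$$
*vanishes if and only if $\theta=\frac12$ and $n$ is even.*

*(iii) Suppose that $n\omega^*$ is interior to the interval and that $W_n>0$. Then $(1,n)$ orbits exist precisely for $\omega_n^-\le\omega\le\omega_n^+$, where*
$$\omega_n^\pm=n\omega^*\pm W_n\mu+O(\mu^2).$$
*Strictly between these values there are exactly two, one stable and one a saddle. They merge in saddle-node bifurcations at $\omega_n^\pm$.*

We first compare $g_p$ and $g_q$.

**Lemma 5.2.** *Both $g_p$ and $g_q$ are positive. They are equal if and only if $\theta=\frac12$, and in that case $p=q$.*

**Proof.** On an inter-glacial arc starting at time $0$, the function $F$ equals $S(t)$ plus the continuation of the preceding arc. That continuation is negative by Lemma 3.1, so $S(p)>0$. Similarly $S(q)>0$. The sign change of $g$ therefore occurs before $\min(p,q)$, and so $g_p,g_q>0$.

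Summing the geometric series gives $g_p-g_q=\mathcal L(U/M)$, where $U=\lambda\coth\xi-\lambda\coth\zeta$ and $\xi,\zeta$ are as in Lemma 4.3. We have
$$\frac{dU}{dM}=\frac{\sigma'(\xi)-\sigma'(\zeta)}{\sigma'(\xi)+\sigma'(\zeta)}.$$
By (6),
$$\frac{\sigma'}{\xi\sigma''}=\frac1{2\psi}+\frac{(1/\psi-1)/\xi^2}{2\sigma/\xi^2}.$$
This is strictly increasing, because $1/\psi$ is a power series in $\xi^2$ with positive coefficients and $\sigma/\xi^2$ decreases.

If $p<q$, it follows that $\Lambda\log\big(\sigma'(\xi)/\sigma'(\zeta)\big)>0$. Hence $d^2U/dM^2>0$, and Lemma 4.2 gives $g_p>g_q$. The case $p>q$ is symmetric.

Finally, if $p=q$ then (4) gives $-K^+=K^-$, so $\theta=\frac12$. Conversely, if $\theta=\frac12$, the symmetry $(w,u)\mapsto(-w,1-u)$ and the uniqueness of $\Gamma$ give $p=q$. ∎

**Proof of Theorem 5.1.** (i) For small $\mu$, Lemma 3.2 gives an analytic return map on $\mathcal K\times S^1$. Its angular variable $\vartheta=\omega t$ is the forcing phase at the start of a glacial arc.

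At $\mu=0$ the map rotates the circle $\mathcal A\times S^1$ rigidly. By Theorem 4.1, this circle is normally hyperbolic to every order and attracts $\mathcal K\times S^1$ uniformly.

We use the persistence theorem of [HPS77]. For each finite $r$, such a circle persists under small perturbations as a $C^r$ circle, which depends $C^r$ on the parameters. Each orbit in a fixed neighbourhood is asymptotic to an orbit on that circle. We take $r=4$. A fixed iterate sends all of $\mathcal K\times S^1$ into this neighbourhood, and the map on the circle is close to a rotation. This proves (i).

(ii) Write the return time on the circle as $T+\mu T_1(\vartheta,\omega)+O(\mu^2)$. The periodic response to the forcing adds to $F$ the term
$$f(t)=\mu\operatorname{Im}\big(G(i\omega)J(i\omega)e^{i\omega t}\big).$$

Take $\omega=n\omega^*$. In one cycle the phase advances by $2\pi n+O(\mu)$. The circle is a graph of slope $O(\mu)$, so the solution closes up to within $O(\mu^2)$. We may therefore linearise (4) with $f$ added. Since $\partial_pE(p,T)=g_q$ and $\partial_qE(q,T)=g_p$, we obtain
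$$g_q\Delta p+\partial_TE(p,T)\Delta T=-f(t+q),\qquad g_p\Delta q+\partial_TE(q,T)\Delta T=f(t).$$
Using $\Delta T=\Delta p+\Delta q=\mu T_1$, these combine to give
$$\mathcal D\,\mu T_1=g_qf(t)-g_pf(t+q).\tag{11}$$

Neither $G$ nor $J$ vanishes on the imaginary axis. For $n=1$ the right side of (11) is not identically zero, since $g_p,g_q>0$ and $0<\omega^*q<2\pi$. Hence $\mathcal D\ne0$. The statement about $W_n$ now follows from Lemma 5.2.

(iii) A $(1,n)$ orbit lies on the torus and has return time $2\pi n/\omega$. This forces $\omega=n\omega^*+\mu\varpi$ with $\varpi$ bounded. By (11), the condition on the return time becomes
$$\varpi+W_n\sin(\vartheta+\vartheta_n)+O(\mu)=0$$
for a constant $\vartheta_n$, with the error controlled in $C^2$.

The solutions form a graph $\varpi(\vartheta)$ whose only critical points are a non-degenerate maximum and a non-degenerate minimum. Between these extreme values, the lifted circle map minus $2\pi n$ has two hyperbolic fixed points. One attracts and the other repels within the circle. This proves (iii). ∎

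## 6. The dynamics under realistic forcing

We now take the standard parameters, with the values $(\mu,\omega)=(0.467,0.1532)$ from Section 3.4 of [MB21]. The forcing period is $T_f=41.013$ kyr. The hypothesis of Lemma 3.2 fails here, and solutions can graze $F=0$.

We call a solution *non-sliding* if $F(t)\ne0$ for almost all large $t$. Grazing is allowed, with either admissible continuation.

**Theorem 6.1.** *For these parameters, (1) has a $(1,3)$ periodic orbit, of period $3T_f\approx123.04$ kyr. It meets $F=0$ only transversally, its inter-glacial lasts between 15 and 20 kyr, and its multipliers have modulus at most $0.81$. Every non-sliding solution converges exponentially to one of its three shifts by multiples of $T_f$.*

### 6.1 Preliminaries

After a shift of the time origin, modal coordinates give
$$F=\sum_{i=1}^3r_iY_i-h(t),\qquad \dot Y_i=\lambda_i(u-Y_i),\qquad h=0.05+0.035768\cos\omega t.$$
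The amplitude in $h$ is $\mu|G(i\omega)J(i\omega)|$. The other constants are $\kappa=1/9$, $\eta=0.00364$ and
$$(\lambda_i)=(0.247837,\ 1/12,\ 0.0188296),\qquad (r_i)=(0.139940,\ -0.800419,\ 1.700479).$$
Thus $S(t)=1.04-\sum r_ie^{-\lambda_it}$. Each $Y_i$ approaches the interval $[0,1]$, and the strict inequalities below absorb this transient.

Put $h_1=(D+\lambda_3)h$ and $h_2=(D+\lambda_1)h_1$. Then
$$h_1=0.000941+0.005521\cos(\omega t+1.4485),\qquad -0.00138<h_2<0.00185,$$
and
$$(D+\lambda_1)(D+\lambda_3)F=\tfrac73\eta Y_2-\eta u-h_2.\tag{12}$$

Let $k(t)=(e^{-\lambda_3t}-e^{-\lambda_1t})/(\lambda_1-\lambda_3)$ be the impulse response of the left side of (12). With $*$ denoting convolution on $[0,t]$, define
$$S_1=k*\tfrac73\eta e^{-\lambda_2t}=0.22545e^{-\lambda_1t}-0.80042e^{-\lambda_2t}+0.57497e^{-\lambda_3t},\qquad S_2=k*1.$$
The function $S_1$ increases and then decreases, because $\dot S_1(0)=0$ and $\dot S_1$ has at most two zeros.

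We need the following rounded values.

| $t$ | 6.5 | 9 | 9.7 | 16 | 50 | 64 |
|---|---|---|---|---|---|---|
| $S$ | −0.02687 | −0.03235 | −0.03258 | | | |
| $S_1$ | 0.0881 | 0.1315 | 0.1427 | 0.2187 | 0.2119 | 0.1684 |
| $S_2$ | 12.61 | 20.42 | 22.69 | 43.04 | | |

| $t$ | 4 | 13 | 15 | 17 | 19 | 20 |
|---|---|---|---|---|---|---|
| $S$ | −0.0155 | −0.0259 | −0.0161 | −0.0026 | 0.0140 | 0.0233 |

| $t$ | −10.5 | −4 | 6 | 9.5 | 11 | 15 |
|---|---|---|---|---|---|---|
| $h$ | 0.04865 | 0.07926 | 0.07169 | 0.05412 | 0.04592 | 0.02622 |

When $u=1$ we have $P(D)F\ge0.000385-0.000281>0$. So Lemma 3.1 still applies to $-F$ on inter-glacial arcs. Each complete inter-glacial ends transversally, and its continuation $F_{\rm int}$ is positive afterwards. Consequently, *the sign of $F_{\rm int}$ at a given time tells us whether the inter-glacial has ended.*

If an inter-glacial ends at $t_0$, then $F(t)=F_{\rm int}(t)-S(t-t_0)>0$ on $(t_0,t_0+17]$. Neither $u=0$ nor $u=1$ can persist for ever, because $0<h<1.04$. A non-sliding solution therefore eventually alternates between two kinds of interval:

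- glacials $[t_0,t_1]$, on which $F\ge0$, of length $q>17$;
- inter-glacials $[t_1,t_2]$, of length $p$.

NOTE. A non-sliding solution starts from every point. At a tangency, $\ddot F$ is larger by $\eta$ for $u=0$ than for $u=1$, so at least one of these choices is consistent. The bound $q>17$ prevents switches from accumulating.

### 6.2 Glacial periods become long

**Lemma 6.2.** *In all sufficiently late cycles, $Y_2(t_0)>0.52$ and $F>0$ on $(t_0,t_0+64]$. Moreover $Y_2(t_1)<0.0049$ and $p>9.7$.*

**Proof.** Integrating (12), and using $\dot F(t_1)\le0\le\dot F(t_0)$, gives
$$F_{\rm int}(t_1+t)\le S(t)+Y_2(t_1)S_1(t)+0.00138\,S_2(t),\tag{13}$$
and, during the glacial,
$$F(t_0+t)\ge Y_2(t_0)S_1(t)-\min\{0.00185\,S_2(t),\ 0.0858\}.\tag{14}$$
The second bound in the minimum comes from the identity
$$k*h_2(t_0+\cdot)=h(t_0+t)-\big[h(t_0)e^{-\lambda_3t}+h_1(t_0)k(t)\big].$$
The bracket is positive, because $h>0$ and $h+h_1/(\lambda_1-\lambda_3)\ge0.0541-0.0456>0$.

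Suppose that $Y_2(t_0)\ge0.41$. The function $0.41S_1-0.00185S_2$ is the convolution of $k$ with a function that changes sign once, from positive to negative. Convolution with an exponential cannot add sign changes or reverse their order. Since this function is positive at $t=16$, it is positive on $(0,16]$.

On $[16,50]$ we have $0.41S_1>0.0868$. Thus (14) gives $q>50$, and so $Y_2(t_1)<0.016$.

If instead $Y_2(t_0)<0.41$, then $Y_2(t_1)<0.41e^{-17/12}<0.1$.

So $Y_2(t_1)<0.1$ in every late cycle. We improve this bound in three steps, using $Y_2(t_2)\ge1-e^{-p/12}-o(1)$.

1. The right side of (13) is negative at $t=6.5$. Hence $p>6.5$ and $Y_2(t_2)>0.41$. In later cycles, therefore, $Y_2(t_1)<0.016$.
2. The right side of (13) is then negative at $t=9$, so $Y_2(t_2)>0.52$. Since $0.52S_1>0.0875$ on $[16,64]$, later glacials have no zero in their first 64 kyr. Hence $Y_2(t_1)<0.0049$.
3. The right side of (13) is then negative at $t=9.7$. ∎

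### 6.3 Locking to every third forcing period

Put $H=e^{\lambda_3t}h$ and $\varepsilon=-r_1Y_1-r_2Y_2$. During a glacial,
$$e^{\lambda_3t}F=\ell-e^{\lambda_3t}\varepsilon-H\tag{15}$$
for a constant $\ell$.

By Lemma 6.2, from $t_0+20$ onwards we have $0<Y_1<Y_2/10$, both in the glacial and in its continuation. There $\varepsilon>0$ and
$$N:=-(D+\lambda_3)\varepsilon=0.05163Y_2-0.03205Y_1>0,$$
so $e^{\lambda_3t}\varepsilon$ decreases. From $t_0+64$ onwards we also have $\varepsilon<0.004$ and $N<0.0003$.

The function $H$ satisfies $H(t-T_f)=0.46197\,H(t)$. It has one local maximum in each period, at $t_m=1.917$ modulo $T_f$. Also
$$H(t_m)=0.08733,\quad H(t_m-T_f)=0.04035,\quad H(-10.5)=0.03992,\quad H(-4)=0.07351.$$

**Lemma 6.3.** *In every sufficiently late cycle we may shift time by a multiple of $T_f$ so that*
$$-10.5<t_1<-4,\qquad 6<t_2<15,\qquad p<20.$$
*The first zero of $F$ after $t_2$ is transversal and lies in $3T_f+(-10.5,-4)$.*

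**Proof.** *The phase of a zero.* Let $t_*$ be any zero of $F$ in $(t_0,t_1]$, and shift time so that $t_m-T_f<t_*\le t_m$. By Lemma 6.2, $t_*-T_f>t_0+20$. So (15) gives $H(t)\le H(t_*)$ on $[t_*-T_f,t_*]$.

In particular $H(t_*)\ge H(t_m-T_f)>H(-10.5)$. Since $H$ decreases and then increases on $[t_m-T_f,t_m]$, it follows that
$$-10.5<t_*\le t_m.\tag{16}$$

*The inter-glacial.* Take $t_*=t_1$. Then
$$F_{\rm int}(t)=S(t-t_1)+H(t_1)e^{-\lambda_3t}-h(t)+\mathcal R(t),\qquad 0\le\mathcal R\le\varepsilon(t_1)<0.004.\tag{17}$$
The function $H$ increases on $[-10.5,t_m]$, and $S$ decreases and then increases. This gives the following bounds.

| Range of $t_1$ | $F_{\rm int}(6)$ is at most | $F_{\rm int}(15)$ is at least |
|---|---|---|
| $[-10.5,-4]$ | $0+0.0657-0.0716+0.004<0$ | $0+0.0300-0.0263>0$ |
| $[-4,t_m]$ | $-0.0155+0.0781-0.0716+0.004<0$ | $-0.0260+0.0554-0.0263>0$ |

Hence $6<t_2<15$. We also have $p<20$, because
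$$F_{\rm int}(t_1+20)\ge S(20)+h(-10.5)e^{-20\lambda_3}-h(9.5)>0.002.$$

*The next glacial.* The function $\varepsilon_0(p)=-\sum_{i=1}^2r_i(1-e^{-\lambda_ip})$ is increasing, with $\varepsilon_0(9.7)=0.3165$ and $\varepsilon_0(20)=0.5103$. Since $0\le\varepsilon(t_2)-\varepsilon_0(p)<0.004$, we get $0.316<\varepsilon(t_2)<0.515$.

For the next glacial, the constant in (15) is $\ell=e^{\lambda_3t_2}\big(h(t_2)+\varepsilon(t_2)\big)$. The function $e^{\lambda_3t}(h+c)$ increases whenever $c\ge0.316$. Therefore
$$0.434<\ell<0.718.\tag{18}$$

Write the first zero of this glacial as $t_*+nT_f$, with $t_*$ as in (16). By (15),
$$0.0399<H(t_*)\le\ell\,(0.46197)^n<0.0915.$$
By (18), the quantity $\ell\,(0.46197)^n$ exceeds $0.0926$ if $n\le2$, and is less than $0.033$ if $n\ge4$. So $n=3$.

It follows that $H(t_*)<0.0708<H(-4)$, and hence $t_*<-4$. Finally, $h_1>0.0046$ on $[-10.5,-4]$. Thus $\dot F=N-h_1<0$ at this zero, and the glacial ends there. ∎

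### 6.4 Contraction

**Proof of Theorem 6.1.** In the time frame of Lemma 6.3, write the glacial solution as $F=\sum c_ie^{-\lambda_it}-h$. The coefficients of the next glacial, in its own time frame, are
$$c_i'=e^{-3\lambda_iT_f}\big[c_i+r_i(e^{\lambda_it_2}-e^{\lambda_it_1})\big].\tag{19}$$
Consider the convex set
$$\mathcal C=\{0.042\le c_3\le0.071,\quad 0\le100c_1\le-c_2\le10^{-4}\}.$$
Lemma 6.3, (18) and (19) give, for late cycles,
$$0.0427<c_3'<0.0708,\qquad 2\cdot10^{-5}<-c_2'<9\cdot10^{-5},\qquad 0<c_1'<10^{-12}.\tag{20}$$
So the coefficients of every non-sliding solution enter $\mathcal C$.

*The map on $\mathcal C$.* For any $c\in\mathcal C$ and $t\ge-10.5$, we have $0\le\varepsilon\le0.00024$ and $0\le N\le0.00002$. By (15), $F(-10.5)>0>F(-4)$. Between these times $0.00464\le h_1\le0.00647$. Hence $F$ has a single zero $t_1$ there, with speed
$$v_1=h_1(t_1)-N(t_1)\in[0.0046,\,0.0065].$$

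The estimates following (17) apply, so $6<t_2<15$ and $p<20$. In addition $p>15$, since
$$F_{\rm int}(t_1+15)\le S(15)+h(-4)e^{-15\lambda_3}-h(11)+0.00024<0.$$
Thus (18) and (20) hold, and (19) defines a smooth map of $\mathcal C$ into its interior.

On $[15,20]$ the function $g$ increases from $0.00587$ to $0.00962$. On $[6,15]$ we have $h_1<-0.003$. The speed at $t_2$ therefore satisfies
$$v_2=g(p)+\lambda_3S(p)+N(t_2)-h_1(t_2)>0.0085,$$
where $N$ refers to the continued glacial.

*The derivative.* Put $\Delta Z(t)=\sum\Delta c_i\,e^{-\lambda_it}$. Differentiating the two switching conditions gives
$$\Delta t_1=\frac{\Delta Z(t_1)}{v_1},\qquad \Delta t_2=\frac{g(p)\Delta t_1-\Delta Z(t_2)}{v_2}.$$
Hence
$$\frac{\partial c_3'}{\partial c_3}=e^{-3\lambda_3T_f}\Big[1+\frac{r_3\lambda_3}{v_1}(X-1)\Big],\qquad X=\frac{e^{\lambda_3p}g(p)-v_1}{v_2}.$$
Here $0<X<1.11$, $r_3\lambda_3/v_1<6.97$ and $e^{-3\lambda_3T_f}<0.0986$. So $|\partial c_3'/\partial c_3|<0.59$.

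Cruder bounds suffice for the other entries. Let $\varsigma=|\Delta c_1|+|\Delta c_2|$. For $t\ge-10.5$,
$$|\Delta Z|\le Z_0:=1.22|\Delta c_3|+13.5\,\varsigma,\qquad |\Delta t_1|\le218Z_0,\qquad |\Delta t_2|\le365Z_0.$$
We substitute these into the derivative of (19), using
$$e^{\lambda_3t_2}<1.327,\quad e^{\lambda_2t_2}<3.5,\quad e^{-3\lambda_2T_f}<3.53\cdot10^{-5},\quad e^{-3\lambda_1T_f}<10^{-13}.$$
The result is
$$|\Delta c_3'|\le0.59|\Delta c_3|+30\,\varsigma,\qquad \varsigma'\le0.0044|\Delta c_3|+0.05\,\varsigma.$$
The map therefore contracts $\mathcal C$ by the factor $0.81$ in the norm $|\Delta c_3|+50\varsigma$. It has a unique fixed point, which attracts all of $\mathcal C$ geometrically.

*The periodic orbit.* Start a solution from this fixed point at $t=-10.5$. Since $p>15$, it has $0.52<Y_2(t_2)<1$. By (14) and the proof of Lemma 6.3, its next zero is transversal and lies in $3T_f+(-10.5,-4)$. So it is a true $(1,3)$ orbit with no grazing.

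Its multipliers are the eigenvalues of the derivative of (19), so they have modulus at most $0.81$. The coefficients and switching phases of every non-sliding solution converge geometrically to those of this orbit. ∎

## 7. Implications for climate modelling

The unforced model has one intrinsic glacial rhythm for each set of parameters in the oscillatory range. It cannot support competing cycles, and weak periodic forcing cannot create two different mean cycle lengths. The coexistence of $(1,2)$ and $(1,3)$ orbits, which [MB21, BM22] relate to the Mid-Pleistocene Transition, therefore requires forcing above a positive threshold.

At the realistic obliquity forcing, a non-sliding solution forgets its initial state except for one of three possible timings. Grazing can affect which timing is selected, but it occurs only during the transient.

## 8. Conclusions

We have strengthened the existence theorem of [MB21] to uniqueness, hyperbolicity and global attraction. We have also obtained the $(1,n)$ tongues without a non-degeneracy assumption, and proved the global stability of the $(1,3)$ orbit at the realistic forcing.

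Several questions remain. Theorem 6.1 does not describe solutions that slide at arbitrarily late times, and it does not address the additional sign conditions $V,A,C>0$ considered in [MB21]. We have not treated the widths of the $(m,n)$ tongues with $m\ge2$, or the full quasi-periodic insolation.
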